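# SHARP NORMAL APPROXIMATION BOUNDS FROM CHATTERJEE'S METHOD

Claude

*Autonomous unpublished manuscript*

For a function of a vector $X$ of independent random variables, Chatterjee bounded the $L^1$ distance between its distribution function and the Gaussian one by two quantities: the fluctuation of an explicit random variable $T$, and a Lyapunov ratio $L_3$. Measuring the fluctuation through $\mathbb E(T|X)$, as is done in applications, we determine what these quantities imply in every $L^p$ norm. The same bound holds, up to a universal constant, for $p\le 3/2$, and it is false for $p>3/2$. In the Kolmogorov metric it holds with $L_3^{3/5}$ in place of $L_3$, and $3/5$ is optimal. With moments of order $r\in(2,3]$, a Kolmogorov bound that is linear in the Lyapunov ratio holds if and only if $r\le 1+\sqrt2$.

**1. Introduction.** Chatterjee [4] showed that normal approximation of an arbitrary function of independent variables follows from one variance estimate and one third moment estimate. His theorem concerns the Wasserstein distance, and he pointed out that smoothing gives suboptimal rates in the Kolmogorov distance. Optimal Kolmogorov rates have since been obtained in two ways: (i) by adding further error terms, which need their own estimates [10, 12, 13, 14]; (ii) by assuming more structure, such as closeness to a linear statistic (e.g., [7, 11]). For sums, the Wasserstein and Kolmogorov distances obey the same Lyapunov bound. It is therefore natural to ask whether the original two estimates already suffice.

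We show that they do not, and we find the best bounds that they do imply, in the Kolmogorov metric and in all the intermediate $L^p$ metrics.

Section 2 reviews earlier work and states the main results (Theorems 2.2 and 2.3). Section 3 gives examples, which show that the results are sharp. The theorems are proved in Section 4.

**2. Results.** Let $\Phi$ and $\phi$ be the standard Gaussian distribution function and density. The letters $c,C$ denote positive constants that may change from line to line.

DEFINITION 2.1. Let $W$ have variance $\sigma^2\in(0,\infty)$, and let $F$ be the distribution function of $(W-\mathbb EW)/\sigma$. For $1\le p\le\infty$, put
$$\delta_p:=\|F-\Phi\|_{L^p(\mathbb R)}.$$

Thus $\delta_1$ is the Wasserstein distance to normality and $\delta_\infty$ is the Kolmogorov distance.

2.1. *Earlier bounds.* Let $X=(X_1,\dots,X_n)$ have independent coordinates, let $X'$ be an independent copy, and let $W=f(X)$. For $A\subseteq[n]$, the vector $X^A$ is obtained from $X$ by substituting $X_i'$ for $X_i$, $i\in A$. Write $X^j=X^{\{j\}}$ and $\Delta_jf(X^A)=f(X^A)-f(X^{A\cup\{j\}})$. Following [4], define
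$$T=\frac12\sum_{j=1}^n\sum_{A\not\ni j}\nu(A)\,\Delta_jf(X)\,\Delta_jf(X^A),\qquad \nu(A)=\frac1{n\binom{n-1}{|A|}}.$$
Then $\mathbb ET=\sigma^2$. Put
$$\tau=\mathbb E(T|X),\qquad a=\frac{\mathbb E|\tau-\sigma^2|}{\sigma^2}\le\frac{\operatorname{Var}(\tau)^{1/2}}{\sigma^2},\qquad L_r=\frac1{\sigma^r}\sum_{j=1}^n\mathbb E|\Delta_jW|^r.$$
Theorem 2.2 of [4] states that
$$\delta_1\le\sigma^{-2}\operatorname{Var}(\mathbb E(T|W))^{1/2}+\tfrac12L_3. \tag{1}$$
In applications, the variance in (1) is bounded by $\operatorname{Var}(\tau)$.

Smoothing bounds $\delta_\infty$ by a multiple of the square root of (1); see [5], Theorem 3.1. As far as we know, $1/2$ is the best exponent of $L_3$ obtained so far without additional terms. Lachièze-Rey and Peccati [12] removed the square root at the cost of a sixth moment term and the term $\sigma^{-2}\operatorname{Var}(\mathbb E(T'|X))^{1/2}$, where $T'$ is defined like $T$ with $|\Delta_jf(X^A)|$ in place of $\Delta_jf(X^A)$. The simpler bounds of Shao and Zhang [14], and of [10] for Rademacher variables, retain a term of the latter type. Wasserstein bounds with moments of order less than three are due to Dung [9].

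2.2. *The main results.* Our first theorem needs no additional term.

THEOREM 2.2. *There is a universal constant $C$ such that, for all $1\le p\le\infty$,*
$$\delta_p\le C\big(a+L_3^{\theta(p)}\big),\qquad \theta(p)=\min\Big\{1,\ \frac35\Big(1+\frac1p\Big)\Big\}.$$
*In particular,*
$$\delta_{3/2}\le C(a+L_3)\qquad\text{and}\qquad\delta_\infty\le C\big(a+L_3^{3/5}\big).$$
*For no $p$ can $\theta(p)$ be increased, even for Rademacher variables and with $\sigma^{-2}\operatorname{Var}(\tau)^{1/2}$ in place of $a$.*

The local dependence theorem of [4] (Theorem 2.5 there) is proved by estimating $\operatorname{Var}(\tau)$. It therefore holds, with its corollaries and up to constants, for every $\delta_p$ with $p\le3/2$.

Conditioning on $X$ is essential. With $\mathbb E(T|W)$, the linear bound fails for every $p>1$, and the exponent $1/2$ in [5] is optimal (Proposition 3.3).

When $a$ and $L_3$ are of order $n^{-1/2}$, Theorem 2.2 gives $\delta_\infty=O(n^{-3/10})$. The bounds in [12, 14] can give $n^{-1/2}$ if $T'$ is also controlled. Our examples show that some such extra information is necessary. Under lower moments it becomes unnecessary.

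THEOREM 2.3. *For $2<r\le3$,*
$$\delta_\infty\le C_r\big(a+L_r^{\kappa(r)}\big),\qquad\kappa(r)=\min\Big\{1,\ \frac r{r^2-r-1}\Big\}.$$
*For $r\ge1+\sqrt2$, the exponent cannot be increased. Hence the bound $\delta_\infty\le C_r(a+L_r)$ holds in general if and only if $r\le1+\sqrt2$.*

The main tool is a version of Lemma 2.4 of [4] in which the smoothness of the test function is measured in $L^r$ rather than $L^\infty$. Fix $r\in(2,3]$, and let
$$\varrho(x,y)=\max\{|x-y|,|x-y|^{r-2}\},\qquad h^\sharp(x)=\sup_{y\ne x}\frac{|h(y)-h(x)|}{\varrho(x,y)}.$$
Here $\varrho$ is a metric, and $h^\sharp$ is a maximal function of the kind introduced by Calderón [3].

LEMMA 2.4. *Suppose that $\mathbb EW=0$ and $\sigma=1$. If $\varphi$ has a bounded continuous derivative $h$, then*
$$|\mathbb E(W\varphi(W)-h(W))|\le C\big[(a+L_r)\|h\|_\infty+L_r\|h^\sharp\|_r\big].$$

2.3. *Operator notation.* We use the standard Dirichlet structure on a product space (see, e.g., [8]). Let $\mathbb E_j$ integrate out $X_j$, and put
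$$N=\sum_j(I-\mathbb E_j),\qquad\Gamma(U,V)=\frac12\sum_j\mathbb E(\Delta_jU\,\Delta_jV|X),\qquad\mathcal E(U)=\mathbb E\Gamma(U,U).$$
Then $\mathbb E\Gamma(U,V)=\mathbb E(U\,NV)$. By the Efron–Stein inequality, $N\ge I$ on centered variables. Let
$$u=N^{-1}(W-\mathbb EW),\qquad G_j=\Delta_ju,\qquad N_j=\sum_{i\ne j}(I-\mathbb E_i).$$
Since $\Delta_jN=(I+N_j)\Delta_j$, we have
$$G_j=(I+N_j)^{-1}\Delta_jW=\int_0^1\prod_{i\ne j}(sI+(1-s)\mathbb E_i)\,\Delta_jW\,ds. \tag{2}$$
Expanding the product gives $G_j=\sum_{A\not\ni j}\nu(A)\mathbb E(\Delta_jf(X^A)|X,X_j')$. Consequently,
$$\tau=\Gamma(W,u),\qquad\|G_j\|_r\le\|\Delta_jW\|_r,\qquad\operatorname{Cov}(W,V)=\frac12\sum_j\mathbb E(G_j\Delta_jV). \tag{3}$$
The last identity is Lemma 2.3 of [4].

**3. Examples.** The first example shows that the extra term of [12] is not controlled by $a$ and $L_3$. The others prove the optimality assertions.

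3.1. *A sum plus a parity.* Let $x_1,\dots,x_n$, $n\ge2$, be Rademacher variables with average $\bar x$ and product $\chi$. Let $W=n^{-1/2}(\sum_jx_j+\chi)$. Then $u=n^{-1/2}(\sum_jx_j+\chi/n)$, and direct computation gives
$$\tau=\sigma^2(1+\chi\bar x),\qquad\mathbb E(T'|X)=\sigma^2(\chi+\bar x).$$
Thus $a+L_3=O(n^{-1/2})$, while the term involving $T'$ tends to $1$.

3.2. *Passing to Gaussian variables.* Let $x$ be uniform on $\{-1,1\}^m$, and let $z,y$ be standard Gaussian, all independent. Call a function of $(z,y,x)$ *tame* if it is smooth in $(z,y)$, and it and each of its derivatives grow at most exponentially. Put
$$D_jU=\tfrac12(U|_{x_j=1}-U|_{x_j=-1}),\qquad\mathcal N=-\partial_z^2+z\partial_z-\partial_y^2+y\partial_y+\sum_jx_jD_j.$$
If $w$ is tame, Mehler's formula shows that $U=\int_0^\infty e^{-t\mathcal N}(w-\mathbb Ew)\,dt$ is a tame solution of $\mathcal NU=w-\mathbb Ew$. It is unique up to a constant. Define
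$$\tau_w=\partial_zw\,\partial_zU+\partial_yw\,\partial_yU+\sum_jD_jw\,D_jU.$$

LEMMA 3.1. *Let $w$ be tame. Let $Z_n$ and $Y_n$ be normalized sums of $n$ new independent coordinates each, all Rademacher or all standard Gaussian, and let $W_n=w(Z_n,Y_n,x)$. As $n\to\infty$, the variable $\tau$ associated with $W_n$ satisfies $\|\tau-\tau_w(Z_n,Y_n,x)\|_2\to0$, and for $2<r\le3$,*
$$\sum_j\mathbb E|\Delta_jW_n|^r\to2^{r-1}\sum_{j\le m}\mathbb E|D_jw|^r.$$

PROOF. Moments of tame functions of $(Z_n,Y_n,x)$ converge to their Gaussian values, because the sums are uniformly sub-Gaussian. Each new coordinate has $\|\Delta_jW_n\|_8=O(n^{-1/2})$. This proves the second assertion, and shows that $\mathcal E(W_n)$ and $\|\tau\|_4$ are bounded.

Let $U_n=U(Z_n,Y_n,x)$. By Taylor's formula and the law of large numbers, both $e_n=W_n-\mathbb EW_n-NU_n$ and $\Gamma(W_n,U_n)-\tau_w(Z_n,Y_n,x)$ tend to zero in $L^2$. By (3),
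$$\mathbb E|\tau-\Gamma(W_n,U_n)|=\mathbb E|\Gamma(W_n,N^{-1}e_n)|\le\mathcal E(W_n)^{1/2}\|e_n\|_2\to0.$$
Boundedness in $L^4$ turns the resulting $L^1$ convergence into $L^2$ convergence. □

3.3. *Optimality of the exponents.* As in Bolthausen's martingale example [2], we place unusually large increments near one level. The difficulty is to keep $\tau$ nearly constant. We do this with a rapid oscillation, in the spirit of convex integration.

PROPOSITION 3.2. *Let $2<r\le3$. For arbitrarily small $q>0$, there is a function of finitely many Rademacher variables with*
$$\frac{\operatorname{Var}(\tau)^{1/2}}{\sigma^2}\le Cq^{3/2+1/(2r)},\qquad L_r\le Cq^{r-1-1/r},\qquad\delta_p\ge cq^{1+1/p}\quad(1\le p\le\infty).$$

For $r=3$, both upper bounds are $Cq^{5/3}$, so $\theta(p)$ is optimal for $p>3/2$. For $p\le3/2$, optimality follows from ordinary Rademacher sums, for which $\tau$ is constant, $L_3=4n^{-1/2}$ and $\delta_p\ge cn^{-1/2}$. The case $p=\infty$ of the proposition gives the optimality in Theorem 2.3.

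PROOF OF PROPOSITION 3.2. For large $m$, define $q$ by $m=q^{-2-1/r}$, and let $g=4q^{1+1/r}$. Let $k$ be the number of $j$ with $x_j=1$, and put
$$B=g(2k-m),\qquad S=z+B,\qquad v=\mathbb EB^2=16q^{1/r}.$$

*Step 1: the amplitude.* Let $\varepsilon$ be a small universal constant. For integers $k$, define functions of $z$ by
$$t_k=\frac{z+g(2k-m)}q,\qquad\psi_k=\varepsilon\tanh(t_k+(-1)^k),$$
$$A_k=\sqrt{1+2(\psi_k-\psi_{k-1})},\qquad J_k=1-q\psi_k',\qquad b_k=e^{-2|t_k|}.$$
Since $0<t_{k+1}-t_k\le1$, we have
$$|\psi_{k\pm1}-\psi_k|\le C\varepsilon b_k,\qquad c\varepsilon b_k\le q\psi_k'\le C\varepsilon b_k,\qquad\psi_{k+1}\ge\psi_{k-1}.$$
It follows that $A_k^2A_{k+1}^2\ge1-C\varepsilon^2b_k^2$ and $J_k^2\le1-c\varepsilon b_k$. Fix $\varepsilon$ so small that $A_k^2A_{k+1}^2-J_k^2\ge cb_k$. Define tame complex functions by $\Psi_{-1}=A_{-1}$ and
$$\Psi_{k+1}=\Psi_kA_k^{-2}\Big(J_k+i\sqrt{A_k^2A_{k+1}^2-J_k^2}\Big).$$
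Then $|\Psi_k|=A_k$ and $\operatorname{Re}(\overline\Psi_k\Psi_{k+1})=J_k$. Hence
$$|\Psi_{k+1}-\Psi_k|^2=A_k^2+A_{k+1}^2-2J_k\le Cb_k. \tag{4}$$
Moreover,
$$\operatorname{Re}\big[\overline\Psi_k(q\Psi_k'+\Psi_{k+1}-\Psi_{k-1})\big]=\tfrac q2(A_k^2)'+J_k-J_{k-1}=0.$$
Therefore there are *real* tame functions $\omega_k(z)$ such that
$$\Psi_k'+q^{-1}(\Psi_{k+1}-\Psi_{k-1})+i\omega_k\Psi_k=0. \tag{5}$$

*Step 2: the function.* For $K\ge1$, let $R=q\operatorname{Re}(\Psi_ke^{iKy})$ and $\tilde R=q\operatorname{Re}(i\Psi_ke^{iKy})$. Define
$$U=S+K^{-1}\omega_ky+K^{-2}R,\qquad w=\mathcal NU.$$
Then $w=S+R+K^{-1}e$, where $e$, $\partial_ze$, $D_je$ and $K^{-1}\partial_ye$ are bounded in every $L^s$, $s<\infty$, uniformly in $K$ for fixed $q$. In particular, $\partial_yw=K\tilde R+O(1)$, while $\partial_yU=K^{-1}(\omega_k+\tilde R)$. Thus, in $L^2$,
$$\tau_w=1+v+\Big(\partial_z+g\sum_jD_j\Big)R+\omega_k\tilde R+\tilde R^2+O(K^{-1}).$$
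Since $gm/4=1/q$,
$$\begin{aligned}g\sum_jD_j\Psi_k&=\frac g2\big[k(\Psi_k-\Psi_{k-1})+(m-k)(\Psi_{k+1}-\Psi_k)\big]\\&=\frac{\Psi_{k+1}-\Psi_{k-1}}q-\frac B4(\Psi_{k+1}-2\Psi_k+\Psi_{k-1}).\end{aligned}$$
By (4) and (5), we conclude that
$$|\tau_w-1-v|\le Cq|B|e^{-|S|/q}+Cq^2+O(K^{-1}),$$
$$|D_jw|\le g+Cqe^{-|S|/q}+O(K^{-1}).$$
Now $\mathbb E(e^{-|S|/q}|x)\le q$. For large $K$, we therefore have
$$\operatorname{Var}(\tau_w)^{1/2}\le Cq^{3/2+1/(2r)},\qquad\sum_j\mathbb E|D_jw|^r\le Cmq^{r+1}=Cq^{r-1-1/r}.$$

*Step 3: the law.* As $K\to\infty$, $w$ converges in law, with its moments, to $w_q=S+qA_k\cos\Theta$, where $\Theta$ is an independent uniform angle. This variable is centered, and its variance $\sigma_q^2$ tends to $1$ as $q\to0$.

For fixed $t=S/q$ and fixed parity of $k$, we have $A_k^2\to1+(-1)^k\beta(t)$, where
$$\beta(t)=2\varepsilon(\tanh(t+1)-\tanh(t-1)).$$
Also, $k$ is even with probability $1/2$, and $B\to0$ in probability. Changing variables from $z$ to $t$, we find for $H\in C_c^\infty(\mathbb R)$ that $q^{-1}[\mathbb EH(w_q/q)-\mathbb EH(\sigma_qz/q)]$ converges to
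$$\phi(0)\int\mathbb E\Big[\frac12\sum_\pm H\big(t+\sqrt{1\pm\beta(t)}\cos\Theta\big)-H(t+\cos\Theta)\Big]dt. \tag{6}$$
For $H(t)=t^4$, the integrand equals $\frac38\beta(t)^2$. Since $\beta$ decays exponentially, dominated convergence shows that (6) is still positive for $H(t)=t^4\chi(t/M)$, where $\chi$ is a smooth cutoff and $M$ is large. Fix this $H$.

Take $q$ small, then $K$ large, then $n$ large in the Rademacher case of Lemma 3.1. Hölder's inequality gives
$$cq\le\mathbb EH(W_n/q)-\mathbb EH((\mathbb EW_n+\sigma z)/q)\le Cq^{-1/p}\delta_p.$$
The two upper bounds follow from Step 2. □

3.4. *Conditioning on $W$.* If $b$ is the right-hand side of (1), smoothing and interpolation give $\delta_p\le Cb^{(1+1/p)/2}$. This exponent is optimal for every $p$.

PROPOSITION 3.3. *For arbitrarily small $q>0$, there is a function of finitely many independent variables with*
$$\sigma^{-2}\operatorname{Var}(\mathbb E(T|W))^{1/2}+L_3\le Cq^2,\qquad\delta_p\ge\frac{cq^{1+1/p}}{\log(1/q)}\quad(1\le p\le\infty).$$

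PROOF. Let $q=m^{-1/2}$ and $B=q\sum_jx_j$. With $k$ as before, let $c_k\in\{-1,0,1\}$ be congruent to $k$ modulo $3$. Since $\mathbb Ee^{B^2/3}\le C$,
$$\mathbb Ee^{-(2t-B)^2/3}\le Ce^{-2t^2/3}. \tag{7}$$
Choose $M$ so that $I_1=(M,\infty)$ has Gaussian measure $\varepsilon q$, where $\varepsilon$ is a small constant. Let $I_2=(M-1/M,M]$, which has measure at most $C\varepsilon q$, and let $I_0$ be the rest of the line. Put
$$\lambda=\mathbb E\big[1_{I_1}(y)\,(I+\mathcal N)^{-1}1_{I_2}(y)\big].$$
Then $c\varepsilon q/M^2\le\lambda\le\varepsilon q$. Indeed, an Ornstein–Uhlenbeck process started in $(M,M+1/M)$ lies in $I_2$ with probability at least $c$ at each time in $[M^{-2},2M^{-2}]$. Define
$$e_0(t)=\frac\lambda{24q}\big[2\phi(t/q)-\phi(t/q-1)-\phi(t/q+1)\big],$$
$$w=1_{I_0}(y)H(z)+1_{I_1}(y)\,q(z+c_k)+1_{I_2}(y)\,\frac{z+B}2.$$
Both $|e_0|$ and the contribution of $I_1\cup I_2$ to the density of $w$ are at most $C\varepsilon e^{-2t^2/3}$, by (7). For small $\varepsilon$, we can thus choose an increasing $H$ so that $w$ has density $\phi+e_0$. The density of $H(z)$ divided by $\phi$ is bounded above and below, and has bounded derivatives. Hence $H$ is tame, $c\le H'\le C$ and $|H(z)-z|\le C$.

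The variable $w$ is centered with variance $1+O(q^3)$, and $\int_{-\infty}^te_0\ge c\lambda$ on $[q,2q]$. This gives the required lower bound for $w$. Also, $\sum_j\mathbb E|D_jw|^3\le Cmq^4=Cq^2$.

Next, $D_jw$ and $D_jU=(I+\mathcal N)^{-1}D_jw$ do not depend on $z$, and are bounded by $q$. Let $Q(t)=\mathbb P(w\le t|y,x)$ and
$$e(t)=\sum_j\mathbb E\big[D_jU\,\big(Q'(t)D_jw+D_jQ(t)\big)\big].$$
We claim that
$$|e(t)-e_0(t)|\le Cq^2e^{-2t^2/3}. \tag{8}$$
The event $y\in I_0$ contributes nothing. On $I_2$, we have $Q(t)=\Phi(2t-B)$, so Taylor's formula bounds the inner bracket by $Cq^2e^{-(2t-B)^2/3}$. By (7), this contribution is within the error in (8).

For $I_1$, let $k'$ count the positive signs other than $x_j$. The function $D_jc_k$ is a linear combination of $e^{\pm2\pi ik'/3}$, and the images of these under $e^{-s\mathcal N}$ have modulus at most $((1+e^{-s})/2)^{m-1}$. Hence
$$D_jU=\frac q2(I+\mathcal N)^{-1}1_{I_2}+O(q/m).$$
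On $I_1$, the inner bracket is $O(e^{-2t^2/3})$. Its average over $x_j$ and a uniform residue of $k'$ is
$$\frac1{12}\sum_{l\bmod3}(c_{l+1}-c_{l-1})\phi(t/q-c_l).$$
Multiplication by $mq\lambda/2$ gives $e_0(t)$. The residue of $k'$ is uniform up to $O(2^{-m})$, so (8) follows.

Now replace the three indicators in $w$ by a smooth partition of unity that agrees with them outside two short intervals. The new $w$ is tame; let $\rho$ be its density, and define $e$ by the same formula. Integration by parts in $\mathbb E(\varphi(w)\mathcal NU)$ gives
$$\operatorname{Cov}(w,\varphi(w))=\mathbb E(\varphi'(w)\tau_w)-\int\varphi'e.$$
Equivalently,
$$\mathbb E(\tau_w|w=t)\,\rho(t)=\int_t^\infty(s-\mathbb Ew)\rho(s)\,ds+e(t).$$
Let the two intervals shrink, with $q$ fixed. We have $\partial_zw\ge c_q$ and $|w|\le|z|+C_q$, so $\rho+|e|\le C_qe^{-t^2/2+C_q|t|}$. Also, $\rho\ge c\phi$. By dominated convergence and (8), with $e$ again referring to the unsmoothed function,
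$$\|\mathbb E(\tau_w|w)-1\|_2^2\to\int\frac{\big(\int_t^\infty se_0(s)\,ds+e(t)-e_0(t)\big)^2}{\phi(t)+e_0(t)}\,dt\le Cq^4.$$
The other two estimates also survive for short enough intervals. Finally, apply Lemma 3.1 with Gaussian coordinates, for which $(Z_n,Y_n,x)$ has exactly the law of $(z,y,x)$. □

**4. Proofs of the main results.** From now on, $\mathbb EW=0$, $\sigma=1$, $2<r\le3$ and $L=L_r<\infty$.

4.1. *Proof of Lemma 2.4.* We smooth the test function by an amount that depends on $X$, more strongly where the $G_j$ are large. Test functions with a random width also underlie the randomized concentration inequality of Chen and Shao [7] for sums. The first two lemmas control the cost of the dependence on $X$. The first is a Bakry–Émery curvature computation (see [1]), and the second uses the Stroock–Varopoulos inequality.

LEMMA 4.1. *For every bounded function $V\ge0$ of $X$,*
$$\mathbb E(V\,\Gamma(u,u))\le2\mathbb EV+2a\sup V.$$

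PROOF. For any $G$, we have $2G(G-\mathbb E_iG)\ge G^2-\mathbb E_i(G^2)$. By (2), this gives $G_j\Delta_jW\ge G_j^2+\frac12N_j(G_j^2)$. With $\gamma_j=\frac12\mathbb E(G_j^2|X)$, we get
$$\tau\ge\sum_j\big(\gamma_j+\tfrac12N_j\gamma_j\big)\ge\tfrac12(I+N)\Gamma(u,u).$$
The operator $(I+N)^{-1}$ is an average of conditional expectations. Hence $\Gamma(u,u)\le2+2(I+N)^{-1}|\tau-1|$, and the last term has mean $2a$. □

For a function $Y$ of $X$ with values in a Hilbert space, write $\mathcal E(Y)=\frac12\sum_i\mathbb E\|\Delta_iY\|^2$.

LEMMA 4.2. *Let $\mathcal H$ be $\mathbb R$ or $L^2(\mathbb R)$. Let $\Xi:[0,\infty)\to\mathcal H$ be $1$-Lipschitz with $\Xi(0)=0$. Define, with pointwise operations,*
$$\Lambda=\Big(\sum_j\mathbb E\big(\Xi(|G_j|^{r/2})^2\,\big|\,X\big)\Big)^{1/2}.$$
*Then $\mathbb E\|\Lambda\|^2\le L$ and $\mathcal E(\Lambda)\le2L$.*

PROOF. The Cauchy–Schwarz inequality on the interval between $s$ and $t$ gives
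$$(s-t)(|s|^{r-2}s-|t|^{r-2}t)\ge\tfrac12\big(|s|^{r/2}-|t|^{r/2}\big)^2.$$
Multiply $(I+N_j)G_j=\Delta_jW$ by $|G_j|^{r-2}G_j$ and take expectations. With $H_j=|G_j|^{r/2}$, Hölder's inequality and (3) yield
$$\mathbb EH_j^2+\frac14\sum_{i\ne j}\mathbb E(\Delta_iH_j)^2\le\mathbb E|\Delta_jW|^r.$$
Let $\Lambda_j=\mathbb E(\Xi(H_j)^2|X)^{1/2}$. For $i\ne j$, the triangle inequality in $L^2$ of the variable $X_j'$ gives $\mathbb E\|\Delta_i\Lambda_j\|^2\le\mathbb E(\Delta_iH_j)^2$. Also,
$$\tfrac12\mathbb E\|\Delta_j\Lambda_j\|^2\le\mathbb E\|\Lambda_j\|^2\le\mathbb EH_j^2.$$
Sum over $j$, using $\|\Delta_i\Lambda\|^2\le\sum_j\|\Delta_i\Lambda_j\|^2$. □

For a bounded measurable function $\psi(X,x)$, $x\in\mathbb R$, define the remainder
$$\mathcal R(\psi)=\sum_j\mathbb E\Big|G_j\int_{f(X^j)}^W\big(\psi(X,x)-\psi(X,W)\big)dx\Big|.$$
In the next lemma, $k$ is the smoothed version of $h$, and $\eta$ bounds the smoothing error. The operator $\Delta_j$ acts with $x$ fixed.

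LEMMA 4.3. *Let $h$ be a Borel function with $|h|\le1$ and primitive $\varphi$, and let $b\ge a+L$. Suppose that $k(X,x)$, $\eta(X,x)$ and an $\mathcal H$-valued $Y(X)$ satisfy, for a constant $A$:*

(i) $|h-k|\le\eta\le2$;

(ii) $\|Y\|\le A$ *and* $\mathbb E\|Y\|^2+\mathcal E(Y)\le Ab$;

(iii) $\int\eta\,dx\le A\|Y\|^2$ *and* $\int(|\Delta_jk|+|\Delta_j\eta|)\,dx\le A\|\Delta_jY\|\,(\|Y(X)\|+\|Y(X^j)\|)$;

(iv) $\mathcal R(k)+\mathcal R(\eta)\le Ab+\mathbb E\eta(X,W)$.

*Then $|\mathbb E(W\varphi(W)-h(W))|\le Cb$, where $C$ depends only on $A$.*

PROOF. We may assume that $\varphi(0)=0$. For $V=\int_0^W\psi(X,x)\,dx$, we have
$$\Delta_jV=\int_{f(X^j)}^W\psi(X,x)\,dx+\int_0^{f(X^j)}\Delta_j\psi\,dx.$$
Hence (3) gives
$$|\mathbb E(WV-\psi(X,W))|\le a\sup|\psi|+\frac12\mathcal R(\psi)+\frac12\sum_j\mathbb E\Big[|G_j|\int|\Delta_j\psi|\,dx\Big]. \tag{9}$$
By the symmetry between $X_j$ and $X_j'$, the Cauchy–Schwarz inequality and Lemma 4.1,
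$$\sum_j\mathbb E\big[|G_j|\,\|\Delta_jY\|(\|Y(X)\|+\|Y(X^j)\|)\big]\le4\big[\mathcal E(Y)\,\mathbb E(\|Y\|^2\Gamma(u,u))\big]^{1/2}\le Cb.$$
So the last term of (9) is at most $Cb$ for each of the three following choices of $\psi$.

First take $\psi=\|Y\|^2/\cosh^2x$. Then $\mathcal R(\psi)\le C\sum_j\mathbb E(|G_j||\Delta_jW|^{r-1})\le CL$. Since $|x|\le1+x\tanh x$, (9) yields $\mathbb E(\|Y\|^2|W|)\le Cb$. Thus
$$\mathbb E\Big(|W|\int\eta\,dx\Big)\le Cb.$$
Next take $\psi=\eta$. By (iv), $\mathbb E\eta(X,W)\le Cb+\frac12\mathbb E\eta(X,W)$, so $\mathbb E\eta(X,W)\le Cb$.

Finally take $\psi=k$. The right-hand side of (9) is now at most $Cb$. By (i) and the last two estimates, replacing $k$ by $h$ on the left changes it by at most $Cb$. □

The smoothing is done by an infimal convolution of Hopf–Lax type.

LEMMA 4.4. *Let $|h|\le1$ and $s>0$. There are continuous functions $k,\eta$ on $\mathbb R$ with*
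$$|h-k|\le\eta\le\min\{2,\ s(2h^\sharp)^r\},\qquad k^\sharp+\eta^\sharp\le13(\eta/s)^{1/r}.$$

PROOF. Let $\omega(t)=(t^r/s)^{1/(r-1)}$. Let $\Omega(x,t)$ be the oscillation of $h$ on the closed $\varrho$-ball with center $x$ and radius $t$, and let $o(x,t)=\min\{\Omega(x,t),\omega(t)\}$. Define
$$m(x)=\sup_{t>0}\frac{o(x,t)}t,\qquad\eta=sm^r,\qquad k(x)=\inf_y\{h(y)+\omega(\varrho(x,y))\}.$$
Clearly $m\le2h^\sharp$. Also,
$$s\,(o(x,t)/t)^r\le o(x,t),\quad\text{with equality if }o(x,t)=\omega(t). \tag{10}$$
Hence $\eta\le2$. Applying the equality case at the radius $t'$ for which $\omega(t')=\Omega(x,t)$, we see that
$$\Omega(x,t)>\omega(t)\quad\Longrightarrow\quad\Omega(x,t)\le\eta(x). \tag{11}$$
It follows that $0\le h-k\le\eta$, and that the infimum defining $k(x)$ may be restricted to those $y$ with $\omega(\varrho(x,y))\le\eta(x)$.

Fix $x\ne y$, and let $d=\varrho(x,y)$. For $o=o(y,t)$, we have $o\le o(x,t+d)\le m(x)(t+d)$. By (10) and Bernoulli's inequality,
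$$s\Big(\frac ot\Big)^r\le s\Big(\frac o{t+d}\Big)^r+o\,\frac{rd}{t+d}\le\eta(x)+3m(x)d.$$
Thus $\eta(y)\le\eta(x)+3m(x)d$. If $\eta(y)\le\eta(x)$, then $m(y)\le m(x)$, so exchanging the two points gives
$$|\eta(y)-\eta(x)|\le3m(x)d.$$

Now let $\ell=sm(x)^{r-1}$, so that $\eta(x)=\omega(\ell)=m(x)\ell$. If $d\ge\ell$, then (11) forces $\Omega(x,d)\le\omega(d)$. Therefore
$$|k(y)-k(x)|\le o(x,d)+\max\{\eta(x),\eta(y)\}\le5m(x)d.$$
If $d<\ell$, then $\eta(y)\le4\omega(\ell)\le\omega(4\ell)$. Both infima may then be taken over the points within distance $5\ell$ of both $x$ and $y$. Since $\omega$ is convex,
$$|k(y)-k(x)|\le\omega'(5\ell)\,d\le10m(x)d.\qquad\square$$

PROOF OF LEMMA 2.4. Assume that $\|h\|_\infty=1$ and $K:=1+\|h^\sharp\|_r<\infty$. Let $b=a+KL$. For $v=1,\frac12,\frac14,\dots$, take $k_v,\eta_v$ from Lemma 4.4 with $s=vK^{-r}$, and extend them to $v\in(0,1]$ by linear interpolation. Then $|h-k_v|\le\eta_v\le2$ and $\int\eta_v\le8v$. Consequently,
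$$\|k_v-k_{v'}\|_1+\|\eta_v-\eta_{v'}\|_1\le C|v-v'|.$$
By concavity of the $r$th root, we also have $k_v^\sharp+\eta_v^\sharp\le CK(\eta_v/v)^{1/r}$.

Put
$$\Lambda^2=\sum_j\mathbb E(|G_j|^r|X),\qquad V=\min\{1,\,b+K\Lambda^2\}.$$
Take $k=k_V$, $\eta=\eta_V$ and $Y=\sqrt V$. Conditions (i) and (iii) of Lemma 4.3 are immediate. Condition (ii) follows from Lemma 4.2 with $\Xi(t)=t$, because $|\Delta_jY|\le\sqrt K|\Delta_j\Lambda|$.

For (iv), note that $|\psi(y)-\psi(x)|\le(\psi^\sharp(x)+2\|\psi\|_\infty)|y-x|^{r-2}$ for every bounded $\psi$. By Hölder's inequality,
$$\begin{aligned}\mathcal R(k)+\mathcal R(\eta)&\le CK\sum_j\mathbb E\big[|G_j||\Delta_jW|^{r-1}(1+\eta_V(W)/V)^{1/r}\big]\\&\le C(KL)^{1-1/r}\big(\mathbb E[K\Lambda^2(1+\eta_V(W)/V)]\big)^{1/r}.\end{aligned}$$
If $V<1$, then $K\Lambda^2\le V$. If $V=1$, then $\eta_V/V\le2$. The last expectation is therefore at most $3b+\mathbb E\eta_V(W)$, and Young's inequality gives (iv) with a universal $A$. Lemma 4.3 completes the proof. □

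4.2. *Proof of Theorem 2.2.* Since $\delta_p\le2$, we may assume here and in Section 4.3 that $L\le1$.

We use the following facts about the bounded solution of Stein's equation $\varphi'(x)-x\varphi(x)=H(x)-\int H\phi$ ([6], Lemmas 2.3 and 2.4). For Lipschitz $H$, we have $\|\varphi'\|_\infty\le\|H'\|_\infty$ and $\|\varphi''\|_\infty\le2\|H'\|_\infty$. For $H=1_{(-\infty,z]}$, the solution $\varphi_z$ satisfies $|\varphi_z|\le1$ and $|\varphi_z'|\le1$, where $\varphi_z'(z)$ is defined by the equation. The first fact and (9) give Chatterjee's bound in the form
$$\delta_1\le a+L/2.$$

For $x<z$, we have $\varphi_z(x)=(1-\Phi(z))\int_0^\infty e^{xt-t^2/2}dt$. So $\varphi_z'$ is positive, increasing and convex on $(-\infty,z)$. Since $\varphi_z(x)=\varphi_{-z}(-x)$, the total variation of $\varphi_z'$ is at most $3$, and
$$|\varphi_z''(x)|\le1/|x-z|. \tag{12}$$

For $\zeta\in L^1\cap L^\infty$, let $\varphi=\int\zeta(z)\varphi_z\,dz$ and $h=\varphi'$. This is the solution for $H(x)=\int_x^\infty\zeta$, and
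$$\int\zeta\,(F-\Phi)=\mathbb E(h(W)-W\varphi(W)). \tag{13}$$
The preceding facts give $\|h\|_\infty+\|h'\|_t\le C\|\zeta\|_t$ for $t=1$ and $t=\infty$, and hence for $t=3$ by the Riesz–Thorin theorem. For $r=3$, the Hardy–Littlewood maximal inequality gives $\|h^\sharp\|_3\le C\|h'\|_3$. By Lemma 2.4,
$$\Big|\int\zeta\,(F-\Phi)\Big|\le C_0\big(a\|\zeta\|_1+L\|\zeta\|_3\big).$$
Let $D=(|F-\Phi|-C_0a)_+$. Choose $\zeta=D^{1/2}\operatorname{sign}(F-\Phi)1_{[-M,M]}$ and let $M\to\infty$. We obtain
$$\|D\|_{3/2}\le C_0L.$$
If $D(z)=d>0$, then $D\ge d/2$ on an interval of length $d$, because $F$ is monotone and $\phi\le1/2$. Hence $\|D\|_\infty\le CL^{3/5}$. Interpolation gives $\|D\|_p\le CL^{\theta(p)}$ for $p\ge3/2$. For these $p$,
$$\delta_p\le\|D\|_p+(C_0a)^{1-1/p}\delta_1^{1/p}\le C(a+L^{\theta(p)}).$$
The case $p\le3/2$ follows by interpolation between $\delta_1$ and $\delta_{3/2}$. Optimality was shown in Section 3.3. □

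4.3. *Proof of Theorem 2.3.* Let $t\ge0$ be a $1$-Lipschitz function. If $|\psi|\le1$ and $\psi$ is locally Lipschitz on $\{t>0\}$ with $|\psi'|\le C/t$, then
$$|\psi(y)-\psi(x)|\le C'\min\{1,\ |y-x|/t(x)\}. \tag{14}$$
To see this, consider separately the cases $|y-x|\le t(x)/2$ and $|y-x|>t(x)/2$.

*The case $r\ne1+\sqrt2$.* Here $\gamma:=r(r-2)\ne1$. Take $\zeta=\varepsilon^{-1}1_{[z,z+\varepsilon]}$ in (13), where $0<\varepsilon\le1$. By (12) and the bound $\|h'\|_\infty\le2/\varepsilon$, (14) applies to $h$ with $t(x)=\varepsilon+|x-z|$. So $h^\sharp\le C/\max\{t,t^{r-2}\}$, and
$$\|h^\sharp\|_r\le C_r\max\{1,\varepsilon^{(1-\gamma)/r}\}.$$
Lemma 2.4 and the monotonicity of $F$ give
$$\delta_\infty\le\varepsilon+C_r\big(a+L\max\{1,\varepsilon^{(1-\gamma)/r}\}\big).$$
The choice $\varepsilon=L^{\kappa(r)}$ proves the claim.

*The case $r=1+\sqrt2$.* The preceding argument would lose a logarithm, so we apply Lemma 4.3 directly, with $h=\varphi_z'$ and $b=a+L$. Let $\ell_j=|G_j|^{1/(r-1)}$. Since $r(r-1)=r+1$, we have $\ell_j^{r+1}=|G_j|^r$. For a constant $B$ to be chosen, define
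$$J(t)=B\sum_j\mathbb E\Big(\frac{\ell_j^{r+2}}{(\ell_j+t)^2}\,\Big|\,X\Big),\qquad t\ge0,$$
where $0/0=0$. Put
$$\eta=\min\{1,\ |x-z|^{-2},\ J(|x-z|)\},\qquad k=h(1-\eta),\qquad Y=\sqrt\eta\in L^2(\mathbb R).$$
Conditions (i) and (iii) are clear, and $\|Y\|\le2$.

For (ii), define
$$\Xi(\ell^{(r+1)/2})(x)=\frac{\ell^{(r+2)/2}}{2(\ell+|x-z|)}.$$
Then $\|\Xi(s)\|=s/\sqrt2$ and $|s\,\Xi'(s)|\le\frac{r+2}{r+1}\Xi(s)$, so $\Xi$ is $1$-Lipschitz. With $\Lambda$ as in Lemma 4.2, $Y$ is the pointwise minimum of $2\sqrt B\Lambda$ and a deterministic function. This proves (ii).

For (iv), let $t_0$ be the largest $t\in[0,1]$ with $J(t)\ge1$, or $0$ if there is none. Let $\bar t(x)=\max\{|x-z|,t_0\}$. The functions $k$ and $\eta$ are constant on $\{|x-z|<t_0\}$. Together with (12) and $|J'(t)|\le2J(t)/t$, this gives $|k'|+|\eta'|\le C/\bar t$. By (14),
$$\mathcal R(k)+\mathcal R(\eta)\le C_1\sum_j\mathbb E\big[|G_j||\Delta_jW|\min\{1,|\Delta_jW|/\bar t(W)\}\big], \tag{15}$$
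where $C_1$ does not depend on $B$. The event $\bar t(W)>1$ contributes at most $C_1L$. On its complement, we use
$$\ell^{r-1}d\min\{1,d/t\}\le d^r+\ell^r\min\{1,\ell/t\}^2\le d^r+\frac{4\ell^{r+2}}{(\ell+t)^2}.$$
To check the first inequality, scale to $\ell=1$. It is clear if $t\le1$ or $d\ge1$. Otherwise, either $d^{r-2}\ge1/t$, so that $d^2/t\le d^r$, or $d\le d^{r-2}<1/t$, so that $d^2/t\le t^{-2}$.

When $\bar t(x)\le1$, we have $J(\bar t(x))\le\eta(X,x)$ if $t_0<1$, and $J(\bar t(x))=J(1)$ if $t_0=1$. Also, $\mathbb EJ(1)\le BL$. Hence (15) is at most
$$6C_1L+\frac{4C_1}B\,\mathbb E\eta(X,W).$$
With $B=4C_1$, this is (iv). Lemma 4.3 now gives $|F(z)-\Phi(z)|\le C(a+L)$ for every $z$. Optimality was shown in Section 3.3. □
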